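\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the surjectivity of the Thom morphism for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact connected Lie group with simple Lie algebra, we decide whether the Thom morphism from complex cobordism to integral cohomology is surjective and find the least degree in which it is not.
Non-surjectivity is detected by evaluating $K$-theory classes on a single sphere, and surjectivity follows from a degree count and a Gysin sequence.
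This gives a short proof of the classification of Kaspersen and Quick which uses no Steenrod operations and no mod $p$ cohomology rings.
Their table is incorrect for three families of groups, and we prove it in corrected form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The image of the Thom morphism
\[
\tau \colon MU^q(X) \longrightarrow H^q(X;\Z)
\]
for a closed manifold $X$ consists of the classes carried by complex-oriented maps from closed manifolds to $X$.
Asking whether $\tau$ is onto is thus the complex version of the realisation problem studied by Thom in \cite{thom}.
There is no obstruction for $q\le 2$, since the fundamental classes of $S^1=K(\Z,1)$ and $\CP^\infty=K(\Z,2)$ lift to $MU$.
For larger $q$ the answer depends on all differentials leaving the top row of the Atiyah--Hirzebruch spectral sequence.

Kaspersen and Quick \cite[Theorem 1.1]{kq} tabulate the least degree in which $\tau$ is not onto for the compact connected Lie groups with simple Lie algebra.
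They work family by family with Bockstein diagrams and Steenrod operations.
Our aim is a short proof of this classification.
The table in \cite{kq} cannot be proved as printed, because it is wrong for three families (see remarks \ref{rem:comparison} and \ref{rem:check}).
The following theorem covers all the groups, confirms the remaining entries and corrects those three families.

\begin{theorem}\label{thm:main}
Let $G=\tG/\Gamma$, where $\tG$ is a simply-connected compact Lie group with simple Lie algebra and $\Gamma$ is a central subgroup of order $l$.
\begin{enumerate}
\item Suppose that $\tG$ is $SU(N)$ or $Sp(N/2)$. Then $\tau\colon MU^*(G)\to H^*(G;\Z)$ is surjective if and only if $\gcd(l,N/l)=1$. Otherwise it first fails to be surjective in degree $2p-1$, where $p$ is the least prime factor of $\gcd(l,N/l)$.
\item In all other cases, $\tau$ first fails to be surjective in degree $3$.
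\end{enumerate}
In the first degree of failure there is a non-torsion class which stays outside the image of $\tau$ after adding any torsion class.
\end{theorem}

The result is displayed in table \ref{table}.
Section \ref{sec:methods} contains the general arguments, which we apply to the Lie types in section \ref{sec:groups}.
The main step is lemma \ref{lem:onecell}, an argument with one cell which restricts the $K$-theory classes that can descend from $\tG$ to $G$.
Besides textbook topology and representation theory, we quote Hodgkin's theorem on $K^*(\tG)$ and the classical table of Dynkin indices.
Both concern simply-connected groups only.

Several ingredients have appeared before.
The classes $z_i$ and the argument with complementary monomials in proposition \ref{prop:surjective} are due to Duan and Lin \cite[Lemma 2.2]{dl} for the ordinary cohomology of $PU(N)$, and the underlying transgression formula is in Baum and Browder \cite{bb}.
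Duan \cite[Theorem A]{duan} shows that such classes and an Euler class generate $H^*(PU(N);\Z)$.
We lift them to $MU$ and extend the argument to the other quotients.
The multiples of the generator of $H^3(\tG;\Z)$ which descend to $G$ are known as the admissible levels of Wess--Zumino--Witten models \cite{fgk,gr}, and restriction of generalised cohomology to $\pi_3(G)$ was studied by \=Oshima \cite{oshima}.
Complex and Morava $K$-theories of various non-simply-connected groups are computed in \cite{hodgkin,petrie,heldsuter,hmns}.
Parts of theorem \ref{thm:main} may be implicit in those computations, which we do not use.

\begin{table}[ht]
\caption{The conclusion of theorem \ref{thm:main}}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|p{3.7cm}|p{3cm}|p{3cm}|}
\hline
Type & Group & Surjective & First failure \\ \hline
$\mathfrak{a}_n$ & $SU(N)$ & yes & -- \\ \cline{2-4}
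 & $SU(N)/\Gamma_l$, $|\Gamma_l|=l$ & exactly when \newline $\gcd(l,N/l)=1$ & $2p-1$, $p$ the least prime in $\gcd(l,N/l)$ \\ \hline
$\mathfrak{c}_n$ & $Sp(n)$ & yes & -- \\ \cline{2-4}
 & $PSp(n)$ & exactly for $n$ odd & $3$ \\ \hline
$\mathfrak{b}_n,\mathfrak{d}_n$ & $\Spin(N)$, $SO(N)$, $Ss(N)$, $PSO(N)$, for $N\ge 7$ & no & $3$ \\ \hline
exceptional & $G_2$, $F_4$, $E_6$, $E_6/\Gamma_3$, \newline $E_7$, $E_7/\Gamma_2$, $E_8$ & no & $3$ \\ \hline
\end{tabular}
\end{table}

\begin{remark}\label{rem:comparison}
The orthogonal groups of small rank with simple Lie algebra are covered by $\Spin(3)=SU(2)$, $\Spin(5)=Sp(2)$ and $\Spin(6)=SU(4)$.
Thus $\tau$ is onto for these three groups and for $SO(3)$ and $PSO(6)$, and it first fails in degree $3$ for $SO(5)$ and $SO(6)$.
Theorem \ref{thm:main} differs from \cite[Theorem 1.1]{kq} precisely as follows.
\begin{enumerate}
\item For $SU(N)/\Gamma_l$, \cite{kq} lists a failure only if $4\mid N$ and $l\equiv 2 \pmod 4$, in degree $2^r-1$, where $2^r$ is the exact power of $2$ in $N$. For these groups the least degree is always $3$. There are also further failures, such as $SU(8)/\Gamma_4$ and $SU(9)/\Gamma_3$.
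\item For $PSp(n)$ with $4\mid n$, the least degree is $3$ rather than $2^{r+1}-1$, where $2^r$ is the exact power of $2$ in $n$.
\item For $Ss(N)$ and $PSO(N)$ with $N\ge 10$ even and $8\nmid N$, the least degree is $3$ rather than $7$.
\end{enumerate}
The surjectivity criterion in \cite[\S 2.1]{kq} is the vanishing of odd Steenrod operations, and this does not control the higher differentials.
For $SU(9)/\Gamma_3$, the Bockstein on the class of degree one is also left out there.
\end{remark}

\begin{remark}\label{rem:check}
The need for a correction can be seen independently of our proof.
Let $\xi$ be the line bundle on $G=PSp(4)$ or $G=SU(9)/\Gamma_3$ given by the scalar character of $\Gamma$, and let $y=c_1(\xi)$.
The defining representation of $\tG$ trivialises $8\xi$ in the first case and $9\xi$ in the second.
Since $\xi^2=1$ or $\xi^3=1$, respectively, we get in $K^0(G)$
\[
(\xi-1)^4=-8(\xi-1)=0 \qquad\text{or}\qquad (\xi-1)^5=9\xi^2(\xi-1)=0 .
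\]
But $y^4\neq 0$ in the first case and $y^5\ne 0$ in the second, by the cohomology rings of \cite{bb} recalled in \cite[\S 3]{kq}.
So these powers are hit by differentials in the Atiyah--Hirzebruch spectral sequence for $K$-theory, in which the image of $\tau$ consists of permanent cycles.
Hence $\tau$ fails to be onto in some degree $\le 5$ for $PSp(4)$, where \cite{kq} lists $7$.
It also fails to be onto for $SU(9)/\Gamma_3$, which \cite{kq} lists as surjective.
\end{remark}

\section{Obstructions and descending classes to quotients}\label{sec:methods}

We keep the notation of theorem \ref{thm:main}, write $\pi\colon \tG\to G$ for the covering, and take cohomology with integer coefficients.
The transfer $\pi_!$ is induced by a stable map and therefore commutes with $\tau$.
On cohomology, both $\pi_!\pi^*$ and $\pi^*\pi_!$ are multiplication by $l$, the latter because deck transformations are homotopic to the identity.

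\subsection{Evaluating on a sphere}\label{sec:sphere}

Let $q$ be odd and $\alpha\colon S^q\to X$ a map.
For $x$ in $MU^q(X)$, $H^q(X)$ or $K^1(X)=K^q(X)$, the class $\alpha^*x$ is an integer multiple of the suspended unit.
We denote this integer by $\langle x,\alpha\rangle$.

\begin{lemma}\label{lem:obstruction}
Let $q$ be odd, $w\in H^q(G)$ and $\alpha\in\pi_q(\tG)$.
Suppose that some integer divides $\langle \pi^*x,\alpha\rangle$ for all $x\in K^1(G)$ but does not divide $\langle \pi^*w,\alpha\rangle$.
Then $w$ is non-torsion, and no sum of $w$ and a torsion class is in the image of $\tau$.
\end{lemma}
\begin{proof}
Both $\tau$ and the Conner--Floyd map $MU\to K$ \cite{cf} preserve the unit, and hence preserve $\langle -,\pi\alpha\rangle$.
Torsion classes evaluate to zero.
\end{proof}

The complex representation ring of $\tG$ is polynomial on the fundamental representations $W_1,\dots,W_r$.
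Let $I$ be its augmentation ideal.
A unitary representation $W$, viewed as a map $\tG\to U$, defines a class $\beta(W)\in K^1(\tG)$.
The map $\beta$ is additive and vanishes on $\Z+I^2$.
Hodgkin's theorem \cite{hodgkin} states that
\[
K^*(\tG)=\Lambda_\Z\big(\beta(W_1),\dots,\beta(W_r)\big).
\]
So each $x\in K^1(\tG)$ is the sum of some $\beta(\rho)$ with $\rho\in I$ and a combination of products of at least three generators.
We call $\rho$, which is well defined modulo $I^2$, the \emph{linear part} of $x$.
Products of odd classes vanish on a sphere, so
\begin{equation}\label{eq:linear}
\langle x,\alpha\rangle=\langle\beta(\rho),\alpha\rangle .
\end{equation}

Let $\iota\colon SU(2)\to\tG$ be the subgroup of the highest root, with coroot $h$.
It generates $\pi_3(\tG)=H_3(\tG)=\Z$.
With a suitable orientation, $\langle\beta(W),\iota\rangle$ is the \emph{Dynkin index}
\[
\ind(W)=\tfrac12\sum\nolimits_\mu\mu(h)^2 ,
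\]
where $\mu$ runs through the weights of $W$ with multiplicity.
By \cite[Proposition 2.6]{ls}, the index of every representation of $\tG$ is divisible by the following number:
\begin{equation}\label{eq:dynkin}
\begin{array}{c|c|c|c|c|c}
\Spin(N),\ N\ge 7 & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
2&2&6&6&12&60
\end{array}
\end{equation}
By \eqref{eq:linear}, this number divides $\langle x,\iota\rangle$ for all $x\in K^1(\tG)$.

\subsection{Constructing classes on a quotient}

Let $Z$ be a closed central subgroup of a compact connected Lie group $L$, and consider the principal $L$-bundle
\[
P_Z=EZ\times_Z L\longrightarrow BZ .
\]
The projection $P_Z\to L/Z$ is a homotopy equivalence, and on a fibre it is the quotient map.
For $E=H\Z$ or $MU$, we write $\omega\colon\widetilde E^*(BL)\to\widetilde E^{*-1}(L)$ for the cohomology suspension.
The next lemma is a form of transgression.

\begin{lemma}\label{lem:descend}
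Let $c\in\widetilde E^*(BL)$.
Suppose that $c|_{BZ}$ is zero or, more generally, a finite sum $\sum_j h_j\cdot c_j|_{BZ}$ with $c_j\in\widetilde E^*(BL)$ and $h_j\in\widetilde E^*(BZ)$.
Then $\omega(c)$ is pulled back from $L/Z$.
\end{lemma}
\begin{proof}
Use mapping cylinders to regard bundle projections as inclusions.
Since $\widetilde E^*(BL)=E^*(BL,EL)$, the class $c$ pulls back to a class $\bar c\in E^*(BZ,P_Z)$, and likewise for the $c_j$.
Over the base point, $\bar c$ restricts to $\delta\omega(c)\in E^*(\mathrm{Cone}\,L,L)$.
By assumption $\bar c-\sum h_j\bar c_j$ vanishes in $E^*(BZ)$, so it equals $\delta z$ for a reduced class $z$ on $P_Z$.
The $h_j$ vanish over the base point, hence $z|_L=\omega(c)$.
\end{proof}

\subsection{Constraints on $K$-theory classes of a quotient}

For a principal $\tG$-bundle $P\to B$ and a virtual representation $\rho$, let $\rho(P)\in K^0(B)$ be the associated virtual bundle.

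\begin{lemma}\label{lem:onecell}
Let $B=B'\cup_\phi D^{2m}$, where $B'$ is a connected finite complex, and let $P\to B$ be a principal $\tG$-bundle such that $\rho(P)|_{B'}=0$ for all $\rho\in I$.
If $x\in K^1(P)$ and $\rho$ is the linear part of its restriction to a fibre, then $\rho(P)=0$.
\end{lemma}
\begin{proof}
Classes vanishing on $B'$ come from $B/B'=S^{2m}$, so their products are zero.
Thus $I^2$ maps to zero, and we may assume $\rho=\sum a_i(W_i-\dim W_i)$.

Let $P'=P|_{B'}$.
After adding a trivial summand to $W_i$, we can choose a trivialisation of the vector bundle $W_i(P)$ over $B'$.
A point of $P'$ gives a frame of this bundle, and comparing it with the trivialisation defines a map $g_i\colon P'\to U$.
On each fibre $g_i$ is a translate of the representation $W_i$, so its class $x_i\in K^1(P')$ restricts to $\beta(W_i)$.
By Hodgkin's theorem and the Leray--Hirsch theorem,
\[
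x|_{P'}=b+\sum_i b_ix_i+(\text{terms with at least two factors }x_i),
\]
where $b\in K^1(B')$ and $b_i\in K^0(B')$.
Restriction to a fibre shows that $b_i$ has rank $a_i$.

Lift the characteristic map $D^{2m}\to B$ to $P$, and let $s\colon S^{2m-1}\to P'$ be the boundary of the lift.
Then $s^*x=0$, since $s$ is null-homotopic in $P$.
As $K^0(S^{2m-1})=\Z$ and products of odd classes vanish, this reads
\[
0=\phi^*b+\sum_i a_i\,s^*x_i .
\]
Apply the map $\partial\colon K^1(S^{2m-1})\cong K^0(B,B')\to K^0(B)$.
The exact sequence of $(B,B')$ gives $\partial\phi^*b=0$.
The lift trivialises $W_i(P)$ over the disc, with clutching function $g_i s$.
Hence $\partial s^*x_i=W_i(P)-\dim W_i$, up to a sign independent of $i$, and we obtain $\rho(P)=0$.
\end{proof}

We apply this to $P_C\to BC$ for a non-trivial cyclic subgroup $C\subseteq\Gamma$.
Let $B^k$ be the $k$-skeleton of the infinite lens space $BC$, with one cell in each dimension.
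For a faithful character $\xi$ of $C$ we have (see \cite[\S 2.7]{atiyah})
\begin{equation}\label{eq:lens}
K^0(B^{2m})=K^0(B^{2m+1})=\Z[\xi]\big/\big(\xi^{|C|}-1,\ (\xi-1)^{m+1}\big),
\end{equation}
and $\rho(P_C)$ is the class of the restricted representation $\rho|_C$.

Now let $\tG$ be $SU(N)$, $Sp(N/2)$, or $\Spin(N)$ with $N$ even, and let $V$ be its vector representation, of complex dimension $N$.
The representation ring is generated by the exterior powers of $V$ and, for $\Spin(N)$, the half-spin representations $\Delta^\pm$ \cite[Chapter VI]{btd}.
Hence it is also generated by the elements
\begin{equation}\label{eq:generators}
\lambda^k(V-N)\quad(k\ge 1)\qquad\text{and}\qquad \Delta^\pm-\dim\Delta^\pm
\end{equation}
of $I$, and these span $I/I^2$.
Here and in the next lemma, everything involving $\Delta^\pm$ is to be omitted unless $\tG=\Spin(N)$.

\begin{lemma}\label{lem:divisible}
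Let $p$ be a prime and $m-1$ a positive multiple of $p-1$.
Suppose that the class $u$ of $V|_C-N$ in $K^0(B^{2m})$ has order $p$ and vanishes on $B^{2m-1}$, and that $\Delta^\pm|_C-\dim\Delta^\pm$ vanishes in $K^0(B^{2m})$.
Then, for all $x\in K^1(G)$ and $\alpha\in\pi_{2p-1}(\tG)$, the integer $\langle\pi^*x,\alpha\rangle$ is an integral combination of $p\,\langle\beta(V),\alpha\rangle$ and $\langle\beta(\Delta^\pm),\alpha\rangle$.
\end{lemma}
\begin{proof}
Write the linear part of $\pi^*x$ as $\rho=\sum_k a_k\lambda^k(V-N)+\rho'$, where $\rho'$ is a combination of $\Delta^\pm-\dim\Delta^\pm$.
On $\tK^0(S^{2j})$ the Adams operation $\psi^k=(-1)^{k-1}k\lambda^k$ is multiplication by $k^j$.
So the operation $\sum a_k\lambda^k$ acts there as the integer
\[
\theta_j=\sum_k(-1)^{k-1}k^{j-1}a_k .
\]
Applying this to the $\tG$-bundle over $S^{2p}$ clutched by $\alpha$, and using \eqref{eq:linear}, we get
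\[
\langle\pi^*x,\alpha\rangle=\theta_p\,\langle\beta(V),\alpha\rangle+\langle\beta(\rho'),\alpha\rangle .
\]
It remains to show that $p$ divides $\theta_p$.
All the generators \eqref{eq:generators} vanish on $B^{2m-1}$.
So lemma \ref{lem:onecell} applies to the pullback of $x$ along $P_C|_{B^{2m}}\to\tG/C\to G$, and $\rho$ vanishes in $K^0(B^{2m})$.
Since $u$ comes from $B^{2m}/B^{2m-1}=S^{2m}$, this says that $\theta_m u=0$.
Thus $p\mid\theta_m$, and $\theta_m\equiv\theta_p\pmod p$ by Fermat's little theorem.
\end{proof}

\section{Surjectivity for compact Lie groups}\label{sec:groups}

We now go through the Lie types.
Since $\tau$ is always onto in degrees $\le 2$, propositions \ref{prop:spin} and \ref{prop:exceptional} prove part (2) of theorem \ref{thm:main}.
Propositions \ref{prop:failure} and \ref{prop:surjective} prove part (1).
Every failure is obtained from lemma \ref{lem:obstruction}, which gives the last assertion of the theorem.

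\subsection{Groups with Lie algebra \texorpdfstring{$\mathfrak{b}_n$}{Bn} and \texorpdfstring{$\mathfrak{d}_n$}{Dn}}

\begin{prop}\label{prop:spin}
If $\tG=\Spin(N)$ with $N\ge 7$, then $\tau$ is not onto in degree $3$.
\end{prop}
\begin{proof}
Let $n=\lfloor N/2\rfloor$.
The group $H^4(B\Spin(N))$ is generated by $\gamma=\frac12p_1$, and $\langle\omega(\gamma),\iota\rangle=\pm1$.
Let $\pm t_1,\dots,\pm t_n$ be the non-zero weights of the vector representation $V$, and let $s=\frac12\sum t_i$, which is a weight of $\tG$.
On the maximal torus, $\gamma$ restricts to
\[
\tfrac12\sum_i t_i^2=2s^2-\sum_{i<j}t_it_j .
\]
The centre acts on $V$ by signs.
So all $t_i$ restrict to the same class $t\in H^2(B\Gamma)$, and $2t=0$ and $2s=nt$ on $B\Gamma$.
Therefore
\begin{equation}\label{eq:level}
\gamma|_{B\Gamma}=n\,st-\binom n2t^2 .
\end{equation}

\textbf{Case 1:} $t=0$ or $8\mid N$.
Then \eqref{eq:level} vanishes, and lemma \ref{lem:descend} gives $w\in H^3(G)$ with $\langle\pi^*w,\iota\rangle=\pm1$.
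All $K$-theory classes are even on $\iota$ by \eqref{eq:dynkin}, so lemma \ref{lem:obstruction} applies.

\textbf{Case 2:} $t\neq0$ and $8\nmid N$.
Since $2\gamma|_{B\Gamma}=0$, lemma \ref{lem:descend} gives $w\in H^3(G)$ with $\langle\pi^*w,\iota\rangle=\pm2$.
By lemma \ref{lem:obstruction}, it suffices to show that $4$ divides $\langle\pi^*x,\iota\rangle$ for all $x\in K^1(G)$.

Some element of $\Gamma$ acts as $-1$ on $V$, so $N$ is even and $n\ge5$.
Let $C$ be the subgroup generated by this element.
Put $\sigma=\xi-1$ and compute in $\tK^0(B^6)$ using \eqref{eq:lens}.

If $N\equiv4\pmod 8$, then $|C|=2$.
Here $\sigma^2=-2\sigma$ and $\sigma$ has order $8$, so $u=N\sigma=4\sigma=\sigma^3$.

If $N\equiv2\pmod4$, then $|C|=4$.
The group $\tK^0(B^6)$ is generated by $\sigma,\sigma^2,\sigma^3$ with the relations
\[
4\sigma+6\sigma^2+4\sigma^3=0,\qquad 4\sigma^2+6\sigma^3=0,\qquad 4\sigma^3=0 .
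\]
They give $8\sigma^2=0$, $16\sigma=0$ and $2(\xi^2-1)=4\sigma+2\sigma^2=2\sigma^3\ne0$.
Hence $u=N(\xi^2-1)=2\sigma^3$.

In both cases $u$ has order $2$ and vanishes on $B^5$, and $16\sigma=0$.
Since $C$ acts on $\Delta^\pm$ by scalars and $16$ divides $\dim\Delta^\pm=2^{n-1}$, the classes $\Delta^\pm|_C-\dim\Delta^\pm$ vanish.
By lemma \ref{lem:divisible} with $p=2$ and $m=3$, the integer $\langle\pi^*x,\iota\rangle$ is a combination of $2\ind(V)=4$ and $\ind(\Delta^\pm)=2^{n-3}$.
Both are divisible by $4$.
\end{proof}

\subsection{Groups with Lie algebra \texorpdfstring{$\mathfrak{a}_n$}{An} and \texorpdfstring{$\mathfrak{c}_n$}{Cn}}

Let $\tG$ be $SU(N)$ or $Sp(N/2)\subseteq SU(N)$, so that $\Gamma$ is the group of scalar $l$-th roots of unity.
Put $e_i=\omega(c_i(V))\in H^{2i-1}(\tG)$.
Then
\[
H^*(\tG)=\Lambda_\Z(e_i : i\in\mathcal J),
\]
where $\mathcal J=\{2,3,\dots,N\}$ for $SU(N)$ and $\mathcal J=\{2,4,\dots,N\}$ for $Sp(N/2)$.
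The Chern classes lift to the Conner--Floyd classes in $MU$, so $\tau$ is onto for $\tG$.

\begin{prop}\label{prop:failure}
If a prime $p$ divides both $l$ and $N/l$, then $\tau$ is not onto in degree $2p-1$.
\end{prop}
\begin{proof}
The integer $\binom Np=\frac Np\binom{N-1}{p-1}$ is divisible by $l$.
Since $\Gamma$ acts on $V$ by scalars and $l$ annihilates $\widetilde H^*(B\Gamma)$, the class $c_p(V)$ vanishes on $B\Gamma$.
By lemma \ref{lem:descend}, $e_p=\pi^*w$ for some $w\in H^{2p-1}(G)$.
By Bott's theorem, a generator $\alpha$ of $\pi_{2p-1}(SU(N))$ satisfies $\langle e_p,\alpha\rangle=\pm(p-1)!$, which is prime to $p$.
For $Sp(N/2)$ we have $p=2$, and the same holds with $\alpha=\iota$.

Let $C\subseteq\Gamma$ have order $p$, let $\zeta=e^{2\pi i/p}$, and let $\pp=(\zeta-1)\subset\Z[\zeta]$, so that $\pp^{p-1}=(p)$.
Sending $\xi$ to $\zeta$ identifies the augmentation ideal of $\Z[\xi]/(\xi^p-1)$ with $\pp$.
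By \eqref{eq:lens}, it identifies $\tK^0(B^{2m})$ and $\tK^0(B^{2m+1})$ with $\pp/\pp^{m+1}$.
The element $u=N(\zeta-1)$ has $\pp$-adic valuation $m=1+(p-1)v_p(N)$, where $v_p(N)\ge1$ is the exponent of $p$ in $N$.
For this $m$, it has order $p$ on $B^{2m}$ and vanishes on $B^{2m-1}$.
By lemma \ref{lem:divisible}, $p$ divides $\langle\pi^*x,\alpha\rangle$ for all $x\in K^1(G)$, and lemma \ref{lem:obstruction} applies.
\end{proof}

\begin{prop}\label{prop:surjective}
If no prime $p\le j$ divides both $l$ and $N/l$, then $\tau$ is onto in all degrees $q\le 2j$.
\end{prop}
\begin{proof}
Let $A\subseteq H^*(G)$ be the image of $\tau$, which is a graded subring.

\textbf{Step 1: Classes in $A$.}
Put $b_i=\gcd\big(\binom N1,\dots,\binom Ni\big)$, and $d_i=b_{i-1}/b_i$ for $2\le i\le N$.
Then $d_2\cdots d_N=N$.
The integer $d_i$ is the additive order of $\binom Ni$ modulo $b_{i-1}$.
It divides $i$, because $i\binom Ni$ is a multiple of $N$ and hence of $b_{i-1}$.
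Choose integers $a_k$ with $d_i\binom Ni=\sum_{0<k<i}a_k\binom Nk$.

On the centre $S^1\subset U(N)$, the Conner--Floyd class $c_k$ restricts to $\binom Nky^k$, where $y\in MU^2(BS^1)$ is the first Conner--Floyd class of the scalar character.
Hence
\[
d_i\,c_i|_{BS^1}=\sum_{0<k<i}a_k\,y^{i-k}\,c_k|_{BS^1}.
\]
By lemma \ref{lem:descend}, $d_i\,\omega(c_i)$ comes from $MU^{2i-1}(PU(N))$.
Pulling back along $G\to PU(N)$ and applying $\tau$, we get classes $z_i\in A$ with $\pi^*z_i=d_ie_i$.
For $J\subseteq\mathcal J$, we write $z_J$ and $e_J$ for the corresponding monomials.

\textbf{Step 2: Surjectivity modulo torsion.}
Let $w\in H^q(G)$ with $q\le2j$.
We show that multiplication by each of $j!$, $l$ and $N/l$ takes $\pi^*w$ into $\pi^*A$.

First, $\pi^*w$ is a combination of monomials $e_J$ with $J\subseteq\{2,\dots,j\}$, and $j!\,e_J$ is a multiple of $\pi^*z_J$ since $d_i\mid i$.

Second, $\pi^*w=\tau(\mu)$ for some $\mu\in MU^q(\tG)$, so $lw=\pi_!\pi^*w=\tau(\pi_!\mu)\in A$.

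Third, write $\pi^*w=\sum r_J\,\pi^*z_J$ with $r_J\in\Q$, summing over the monomials of degree $q$.
Multiplying by a complementary monomial gives
\[
\pi^*(w\,z_{\mathcal J\setminus J})=\pm\, r_J\Big(\prod_{i\in\mathcal J}d_i\Big)e_{\mathcal J}.
\]
The class $e_{\mathcal J}$ generates the top cohomology of $\tG$, and the left-hand side is divisible by $l=\deg\pi$.
As $\prod_{i\in\mathcal J}d_i$ divides $N$, each $r_JN/l$ is an integer.

By assumption $\gcd(j!,\,l,\,N/l)=1$, so $\pi^*w=\pi^*a$ for some $a\in A$ of degree $q$.
The transfer shows that $w-a$ is torsion.

\textbf{Step 3: Torsion.}
Consider the circle bundle $\widehat G=\tG\times_\Gamma S^1\to G$.
Its Euler class $\eta$ has degree $2$ and so lies in $A$.
The other projection $\widehat G\to S^1/\Gamma$ is a principal $\tG$-bundle over a circle, which is trivial because $\tG$ is connected.
Hence $H^*(\widehat G)$ is torsion-free, and $w-a$ pulls back to zero on $\widehat G$.
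The Gysin sequence gives $w-a=\eta w'$ with $w'\in H^{q-2}(G)$.
By induction on $q$ we have $w'\in A$, and thus $w\in A$.
\end{proof}

If $\gcd(l,N/l)=1$, then proposition \ref{prop:surjective} applies to every $j$.
Otherwise it applies to $j=p-1$, where $p$ is the least prime factor of $\gcd(l,N/l)$.
So the degree $2p-1$ of proposition \ref{prop:failure} is the least one.

\subsection{Groups with exceptional Lie algebras}

\begin{prop}\label{prop:exceptional}
If $\tG$ is exceptional, then $\tau$ is not onto in degree $3$.
\end{prop}
\begin{proof}
Let $e\in H^3(\tG)$ be the class with $\langle e,\iota\rangle=1$, and put $w=\pi_!e$.
Then $\langle\pi^*w,\iota\rangle=l$.
The centres of $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ have orders $1,1,3,2,1$, so $l$ is never divisible by the corresponding number $2,6,6,12,60$ in \eqref{eq:dynkin}.
Lemma \ref{lem:obstruction} applies.
\end{proof}

This completes the proof of theorem \ref{thm:main}.

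\begin{remark}
Lemma \ref{lem:obstruction} holds equally for the map $ku\to H\Z$ from connective $K$-theory, through which $\tau$ factors.
Hence theorem \ref{thm:main} is also true with $ku$ in place of $MU$.
\end{remark}

\end{document}
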